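\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Kcos}{\mathcal{K}_{\cos}}
\newcommand{\Ksin}{\mathcal{K}_{\sin}}
\newcommand{\rhat}{\widehat{r}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Dom}{Dom}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the $t/\log t$ law]{A short proof of the $t/\log t$ law
for the mean squared displacement under critical memory kernels}
\author{Claude}
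\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Langevin equation (GLE) describes the velocity of a particle in a
medium with memory. Didier and Nguyen proved that, when the memory kernel decays like
$1/t$, the mean squared displacement (MSD) of the particle grows like $t/\log t$. We
give a short, self-contained proof that rests on one elementary lemma and one
algebraic identity. It needs no Abelian or Tauberian theorem, and it treats all
frequencies at once. Under a weaker hypothesis on the kernel, it gives a single
inequality that contains both the growth law and its rate of convergence, which were
previously proved separately. We also give brief proofs of the accompanying results
on well-posedness and on rates in the diffusive and subdiffusive regimes.
\end{abstract}

\maketitle

\section{Introduction}

A small particle in a viscoelastic fluid feels a drag that depends on its past
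motion. The standard model for its velocity $V$ is the generalized Langevin equation
(GLE) \cite{Mori,Kubo,MW},
\begin{equation}\label{eq:gle}
m\dot V(t)=-\beta\int_{-\infty}^t K(t-s)V(s)\dd s+\sqrt{\beta}\,F(t).
\end{equation}
In \eqref{eq:gle}, $m>0$ is the mass, $\beta>0$ is a drag coefficient and $K$ is the
memory kernel. The force $F$ is centered, stationary and Gaussian, and it is tied to
the drag by the fluctuation-dissipation relation $\E[F(t)F(s)]=K(t-s)$. The quantity
usually measured is the \emph{mean squared displacement} (MSD)
\[
M(t)=\E[X(t)^2],\qquad X(t)=\int_0^tV(s)\dd s .
\]
The motion is called \emph{diffusive} if $M$ grows linearly, and \emph{subdiffusive}
if it grows like $t^\alpha$ with $0<\alpha<1$.

Morgado et al.\ \cite{MOBH} predicted that a kernel decaying like $t^{-\alpha}$
produces an MSD growing like $t^\alpha$. Kou \cite{Kou} proved this for exact power
laws with $0<\alpha<1$. McKinley and Nguyen \cite{MN} extended it to kernels with such
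tails, and showed that integrable kernels give diffusion. The \emph{critical} case
$\alpha=1$ was settled by Didier and Nguyen \cite{DN}, who proved that $M(t)$ grows
like $t/\log t$. The same law was later observed numerically in a heat bath model
\cite{GR}.

The proof in \cite{DN}, the only one we know, passes through several limits. It
computes the limit of the sine transform of $K$ at the origin, and derives the
asymptotics of the cosine transform from a theorem of Pitman \cite{Pitman}. It
transfers these to the spectral density of $V$, splits the spectral integral for
$M(t)$ into two ranges, and applies dominated convergence. The rate of convergence
then requires a stronger hypothesis, a further lemma and a new splitting into three
ranges.

In this paper, we replace these steps by one pointwise inequality. Two choices make
this possible. First, we normalize by the integrated kernel
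\begin{equation}\label{eq:L}
L(t)=\int_0^tK(s)\dd s
\end{equation}
instead of $\log t$. Second, we keep the spectral density in the form $\re(1/D)$, up
to a constant, and never separate the real and imaginary parts of $D$. The difference
$L(t)^2/D-L(t)$ then factors. At frequency $z/t$, the factorization bounds it by a
multiple of $(1+|\log z|)^2$, for every $z>0$ and uniformly in large $t$. Integrating
in $z$ gives
\begin{equation}\label{eq:intro}
M(t)=\frac{2t}{\beta L(t)}\Big(1+O\Big(\frac1{L(t)}\Big)\Big),\qquad t\to\infty,
\end{equation}
which contains both the growth law and its rate.

Several ingredients come from earlier work. The notion of solution and the spectral
density are those of \cite{MN}, built on \cite{Ito}, and the spectral formula for the
MSD is also the starting point of \cite{MN,DN}. Comparing the Fourier transform of a
monotone kernel with $L(1/\omega)$ is a classical device \cite{Pitman,SW}, and it
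appears in \cite[Lemmas 3.5 and 3.9]{DN}. The reciprocal relation between the
diffusion coefficient and $L(t)$ was derived by Shin et al.\ \cite{SCTL}, who assume
regular variation and use a Tauberian theorem. It has an analogue in renewal theory
with infinite mean \cite{Erickson}. Our contribution is the direct passage to
\eqref{eq:intro} by means of the bound \eqref{eq:lower} and the factorization
\eqref{eq:factor}.

Section~\ref{sec:results} contains the hypotheses and the statements.
Section~\ref{sec:fourier} gives the estimates on the kernel, and
Section~\ref{sec:wellposed} derives the spectral density from the definition of a weak
solution. The main theorem is proved in Section~\ref{sec:critical}; a reader who
accepts the spectral density needs only Sections~\ref{sec:fourier}
and~\ref{sec:critical}. Section~\ref{sec:other} treats the two remaining regimes, and
Section~\ref{sec:conclusion} discusses a converse.

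\section{Assumptions and main results}\label{sec:results}

Put $\mu=m/\beta$. For $\omega\neq0$, define
\begin{equation}\label{eq:kD}
k(\omega)=\int_0^\infty K(s)e^{i\omega s}\dd s=\Kcos(\omega)+i\Ksin(\omega),
\qquad D(\omega)=k(\omega)-i\mu\omega,
\end{equation}
where the integral is improper. Conditions (I)--(V) below are those of \cite{DN}.

\begin{assumption}\label{as:K}
The kernel $K$ satisfies
\begin{itemize}
\item[(I)] $K$ is even, locally integrable, and positive and finite away from $0$; it
is eventually nonincreasing and tends to $0$ at infinity; and $\Kcos(\omega)>0$ for
all $\omega\ne0$.
\end{itemize}
The critical regime is defined by
\begin{itemize}
\item[(II)] $tK(t)\to C_1\in(0,\infty)$ as $t\to\infty$.
\end{itemize}
We only need the following consequence of (II):
\begin{itemize}
\item[(II$'$)] $K\notin L^1(0,\infty)$ and $\limsup_{t\to\infty}tK(t)<\infty$.
\end{itemize}
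\end{assumption}

Throughout, $V$ is the stationary weak solution of \eqref{eq:gle}
(Definition~\ref{def:weak}). As shown in Proposition~\ref{prop:wellposed}, its
spectral density is the even function
\begin{equation}\label{eq:rhat}
\rhat(\omega)=\frac{1}{\pi}\,
\frac{\beta\Kcos(\omega)}{[\beta\Kcos(\omega)]^2+[m\omega-\beta\Ksin(\omega)]^2}
=\frac1{\pi\beta}\re\frac1{D(\omega)} .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \textup{(I)} and \textup{(II$'$)}. There is a constant $c$ such that, for all
large $t$,
\begin{equation}\label{eq:main}
\Big|\frac{\beta L(t)M(t)}{2t}-1\Big|\le\frac{c}{L(t)} .
\end{equation}
In particular, the following hold as $t\to\infty$.
\begin{itemize}
\item[(a)] Under \textup{(II)},
$\displaystyle \frac{M(t)}{t/\log t}\to\frac{2}{\beta C_1}$.
\item[(b)] If $L(t)=C_1\log t+O(1)$ for some $C_1>0$, then
$\displaystyle \frac{M(t)}{t/\log t}=\frac{2}{\beta C_1}+O\Big(\frac1{\log t}\Big)$.
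\end{itemize}
\end{theorem}

Part (a) is the main theorem of \cite{DN}, Theorem 2.2 there. The rates in that paper
are proved under the following conditions.

\begin{assumption}\label{as:rates}
One of the following holds.
\begin{itemize}
\item[(III)] Diffusive regime: $(1+t^{\beta_0})K(t)\in L^1(0,\infty)$ for some
$\beta_0>0$.
\item[(IV)] Subdiffusive regime: $t^\alpha K(t)=C_\alpha+O(t^{-\beta_\alpha})$ as
$t\to\infty$, for some $\alpha\in(0,1)$ and $C_\alpha,\beta_\alpha>0$.
\item[(V)] Critical regime: $tK(t)=C_1+O(t^{-\beta_1})$ as $t\to\infty$, for some
$C_1,\beta_1>0$.
\end{itemize}
\end{assumption}

Under (V), the function $K(t)-C_1/t$ is integrable at infinity, so
Theorem~\ref{thm:main}(b) contains \cite[Theorem 2.6]{DN}. The next result covers the
other two regimes. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:other}
Assume \textup{(I)}, and let $t\to\infty$.
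\begin{itemize}
\item[(a)] Under \textup{(III)}, with $p=\min\{\beta_0/2,1\}$,
\[
\frac{M(t)}{t}=\frac{2}{\beta L(\infty)}+O(t^{-p}).
\]
\item[(b)] Under \textup{(IV)}, for every
$0<\theta<\eta:=\min\{\alpha,1-\alpha,\alpha\beta_\alpha\}$,
\[
\frac{M(t)}{t^\alpha}=\frac{2\sin(\pi\alpha)}{\pi\alpha\beta C_\alpha}+O(t^{-\theta}).
\]
\end{itemize}
\end{theorem}

With $\theta=\eta/2$, this is \cite[Theorem 2.5]{DN}.

\section{Fourier analysis of the memory kernel}\label{sec:fourier}

From now on, $c$ is a positive constant that may change from line to line, and that
never depends on $t$, $\omega$ or $z$. Fix $t_0\ge1$ such that $K$ is nonincreasing on
$[t_0,\infty)$.

We first recall the classical tail bound
\begin{equation}\label{eq:tail}
\Big|\int_T^{T'}K(s)e^{i\omega s}\dd s\Big|\le\frac{2K(T)}{\omega},
\qquad t_0\le T<T',\quad\omega>0 .
\end{equation}
To see it, write $K(s)=\int_0^{K(T)}1_{\{K(s)>y\}}\dd y$ on $[T,T']$. Each set
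$\{s\in[T,T']:K(s)>y\}$ is an interval, and the integral of $e^{i\omega s}$ over an
interval has modulus at most $2/\omega$. Since $K(T)\to0$, \eqref{eq:tail} shows that
the integral defining $k$ converges uniformly on $[\delta,\infty)$ for each
$\delta>0$. Hence, under (I), $k$ is continuous on $(0,\infty)$ and bounded on
$[1,\infty)$. Also, $D$ has no zeros, because $\re D=\Kcos>0$.

\begin{lemma}\label{lem:k}
Assume \textup{(I)} and \textup{(II$'$)}. For all $\omega>0$ and $t\ge t_0$,
\begin{align}
|k(\omega)-L(t)|&\le c\,\big(1+|\log(\omega t)|\big),\label{eq:log}\\
(1+|k(\omega)|)(1+\omega)&\le c\,|D(\omega)| .\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
Let $B=\sup_{s\ge t_0}sK(s)<\infty$ and $T=t_0+1/\omega$. We use
$|e^{i\omega s}-1|\le2$ on $[0,t_0]$, $|e^{i\omega s}-1|\le\omega s$ on $[t_0,T]$, and
\eqref{eq:tail} beyond $T$. This gives
\[
|k(\omega)-L(T)|\le 2L(t_0)+B\omega(T-t_0)+\frac{2B}{\omega T}\le 2L(t_0)+3B .
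\]
Moreover, $|L(T)-L(t)|\le B\,|\log(T/t)|$ and
$1/(\omega t)\le T/t\le1+1/(\omega t)$. This proves \eqref{eq:log}.

The ratio $(1+|k|)(1+\omega)/|k-i\mu\omega|$ is continuous on $(0,\infty)$. It stays
bounded as $\omega\to\infty$, because $k$ does and $\mu>0$. It tends to $1$ as
$\omega\to0$, because \eqref{eq:log} with $t=1/\omega$ gives
$|k(\omega)|\ge L(1/\omega)-c\to\infty$. This proves \eqref{eq:lower}.
\end{proof}

\section{Well-posedness}\label{sec:wellposed}

We recall the setting of \cite{MN,DN}. Let $\Sc$ be the Schwartz space, and write
$\widehat g(\omega)=\int_\R e^{i\omega s}g(s)\dd s$ and $K^+=K1_{[0,\infty)}$. Let $V$
be a centered stationary Gaussian random distribution with spectral density $\rho$,
where $\rho\ge0$ and $(1+\omega^2)^{-n}\rho(\omega)$ is integrable for some $n$. Its
domain $\Dom(V)$ consists of the tempered distributions whose Fourier transform is a
function in $L^2(\rho\dd\omega)$, and
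\begin{equation}\label{eq:cov}
\E\big[\langle V,g_1\rangle\overline{\langle V,g_2\rangle}\big]
=\int_\R\widehat{g_1}\,\overline{\widehat{g_2}}\,\rho\dd\omega,
\qquad g_1,g_2\in\Dom(V).
\end{equation}
When $\rho$ is integrable, the velocity and the position are
$V(t)=\langle V,\delta_t\rangle$ and $X(t)=\langle V,1_{[0,t]}\rangle$. Testing
\eqref{eq:gle} against $\varphi\in\Sc$ leads to the operator
\[
\Psi\varphi(s)=-m\varphi'(s)+\beta\int_0^\infty K(u)\varphi(s+u)\dd u .
\]

\begin{definition}[{\cite{MN}, \cite[Definition 4.1]{DN}}]\label{def:weak}
$V$ is a \emph{weak solution} of \eqref{eq:gle} if, for all $\varphi,\psi\in\Sc$, we
have $K^+*\varphi\in\Dom(V)$ and
\begin{equation}\label{eq:weak}
\E\big[\langle V,\Psi\varphi\rangle\overline{\langle V,\Psi\psi\rangle}\big]
=\beta\iint_{\R^2}K(s-u)\varphi(s)\overline{\psi(u)}\dd s\dd u .
\end{equation}
\end{definition}

The following proposition contains \cite[Theorem 4.2]{DN}. We prove it so that nothing
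in Theorem~\ref{thm:main} depends on that paper.

\begin{proposition}\label{prop:wellposed}
Assume \textup{(I)} and \textup{(II$'$)}. Then $\rhat$ is bounded and integrable, and
$V$ is a weak solution if and only if $\rho=\rhat$ almost everywhere.
\end{proposition}

\begin{proof}
By \eqref{eq:lower}, $0<\pi\beta\rhat=\re k/|D|^2\le c(1+|\omega|)^{-2}$, which is the
first claim.

The function $K^+$ is the sum of $K1_{[0,t_0]}\in L^1$ and
$K1_{(t_0,\infty)}\in L^2$. By Plancherel's theorem, the truncated Fourier integrals
of the second term converge in $L^2$, and this limit agrees almost everywhere with
their pointwise limit. So, as tempered distributions,
$\widehat{K^+}=k\in L^\infty+L^2$ and $\widehat K=2\re k$. It follows that
$\widehat{K^+*\varphi}=k\widehat\varphi\in L^2$ and
$\widehat{\Psi\varphi}=\beta\overline D\widehat\varphi$. The domain condition
therefore holds for $\rho=\rhat$, since $\rhat$ is bounded. Whenever the domain
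condition holds, \eqref{eq:weak} reads
\[
\int_\R\beta^2|D|^2\rho\;\widehat\varphi\,\overline{\widehat\psi}\dd\omega
=\int_\R\frac{\beta}{\pi}\,(\re k)\;\widehat\varphi\,\overline{\widehat\psi}\dd\omega .
\]
The products $\widehat\varphi\,\overline{\widehat\psi}$ include all smooth functions
of compact support. So this identity holds for all $\varphi,\psi\in\Sc$ exactly when
$\rho=\re k/(\pi\beta|D|^2)=\rhat$ almost everywhere.
\end{proof}

\section{Asymptotics of the MSD in the critical regime}\label{sec:critical}

We have $|\widehat{1_{[0,t]}}(\omega)|^2=2(1-\cos\omega t)/\omega^2$. So
\eqref{eq:cov}, \eqref{eq:rhat} and the substitution $z=\omega t$ give
\begin{equation}\label{eq:fejer}
\frac{\beta M(t)}{2t}=\int_0^\infty\re\frac1{D(z/t)}\;\phi(z)\dd z,
\qquad \phi(z)=\frac{2(1-\cos z)}{\pi z^2}.
\end{equation}
The Fej\'er kernel $\phi$ is a probability density on $(0,\infty)$, and
$\phi(z)\le c\min\{1,z^{-2}\}$.

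\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t\ge t_0$, $z>0$ and $\omega=z/t$. Write $L=L(t)$, $k=k(\omega)$, $D=D(\omega)$
and $d=L-k$. Then $L=k+d$ and $L-D=d+i\mu\omega$, so that
\begin{equation}\label{eq:factor}
\frac{L^2}{D}-L=\frac{(k+d)(d+i\mu\omega)}{D}.
\end{equation}
The numerator has modulus at most $(1+\mu)(1+|k|)(1+\omega)(1+|d|)^2$. By
\eqref{eq:lower} and then \eqref{eq:log},
\[
\Big|\frac{L^2}{D}-L\Big|\le c\,(1+|d|)^2\le c\,(1+|\log z|)^2 .
\]
Take real parts and integrate against $\phi$. By \eqref{eq:fejer},
\[
\Big|L^2\,\frac{\beta M(t)}{2t}-L\Big|
\le c\int_0^\infty(1+|\log z|)^2\phi(z)\dd z<\infty .
\]
The right-hand side does not depend on $t$, so dividing by $L$ proves \eqref{eq:main}.

Under (II), we have $L(t)/\log t\to C_1$. Under the hypothesis of (b), we have
$L(t)/\log t=C_1+O(1/\log t)$. Inserting these into \eqref{eq:main} gives (a) and (b).
\end{proof}

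\begin{remark}
It matters that $|\log z|$ stays under the integral sign. In the proof of
\cite[Theorem 2.6]{DN}, it is replaced by its maximum over
$(\log t)^{-2}\le z\le(\log t)^2$. That step, as written, yields only
$O(\log\log t/\log t)$. The argument above confirms the rate $O(1/\log t)$ stated
there.
\end{remark}

\section{Error bounds in the diffusive and subdiffusive regimes}\label{sec:other}

In this section only, we use a published result, \cite[Theorem 4.3]{MN}. It states
that, if (I) holds and either $K$ is integrable or $t^\alpha K(t)$ has a positive
finite limit for some $\alpha\in(0,1)$, then the weak solution has spectral density
\eqref{eq:rhat}. So \eqref{eq:fejer} remains valid. Write $h=\re(1/D)$. Since $D$ is
continuous, has no zeros and tends to infinity in modulus as $\omega\to\infty$, the
function $1/D$ is bounded on $[\delta,\infty)$ for each $\delta>0$.

\begin{proof}[Proof of Theorem~\ref{thm:other}]
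(a) Let $\ell=L(\infty)>0$. The inequalities $|e^{ix}-1|\le2|x|^p$ and
$1-\cos x\le2|x|^{2p}$, together with (III), give
\[
|\ell-D(\omega)|\le c\,\omega^p,\qquad |\ell-\re D(\omega)|\le c\,\omega^{2p},
\qquad 0<\omega\le1 .
\]
In particular, $1/D$ is bounded on $(0,\infty)$. Taking real parts in
\[
\frac1D-\frac1\ell=\frac{\ell-D}{\ell^2}+\frac{(\ell-D)^2}{\ell^2D},
\]
we obtain $|h(\omega)-1/\ell|\le c\min\{\omega^{2p},1\}$ for all $\omega>0$. Since
$\phi(z)\le cz^{-1-p}$, formula \eqref{eq:fejer} yields
\[
\Big|\frac{\beta M(t)}{2t}-\frac1\ell\Big|
\le c\int_0^\infty\min\{(z/t)^{2p},1\}\,z^{-1-p}\dd z=\frac{2c}{p}\,t^{-p}.
\]

(b) The transform \eqref{eq:kD} of the exact power law $C_\alpha s^{-\alpha}$ is
$A\omega^{\alpha-1}$ for $\omega>0$, where
\[
A=C_\alpha\int_0^\infty s^{-\alpha}e^{is}\dd s
=C_\alpha\Gamma(1-\alpha)e^{i\pi(1-\alpha)/2}.
\]
Let $b=\theta/(\alpha+\theta)$. Since $\theta<\eta$, we have $b<\beta_\alpha$ and
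$b<1-\alpha$. So (IV) gives
$\int_0^T|K(s)-C_\alpha s^{-\alpha}|\dd s\le cT^{1-\alpha-b}$ for $T\ge t_0$. For
small $\omega>0$, take $T=\omega^{-1-\theta/\alpha}$, so that $T^{1-b}=1/\omega$.
Applying \eqref{eq:tail} to both kernels beyond $T$, we find
\[
|k(\omega)-A\omega^{\alpha-1}|\le c\,T^{1-\alpha-b}+c\,T^{-\alpha}/\omega
=2c\,\omega^{\alpha-1+\theta}.
\]
Thus $\omega^{1-\alpha}D(\omega)=A+O(\omega^\theta)$ as $\omega\to0$, and
\[
|h(\omega)-\omega^{1-\alpha}\re(1/A)|\le c\,\omega^{1-\alpha+\theta}
\]
for small $\omega$. This bound extends to all $\omega>0$, because $h$ is bounded away
from the origin. As $\theta<\alpha$, the function $z^{1-\alpha+\theta}\phi(z)$ is
integrable, and \eqref{eq:fejer} yields
\[
\frac{\beta M(t)}{2t^\alpha}
=\re(1/A)\int_0^\infty z^{1-\alpha}\phi(z)\dd z+O(t^{-\theta}).
\]
Finally, $\re(1/A)=\sin(\pi\alpha/2)/(C_\alpha\Gamma(1-\alpha))$, and an integration
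by parts gives
\[
\int_0^\infty z^{1-\alpha}\phi(z)\dd z
=\frac2{\pi\alpha}\int_0^\infty\frac{\sin z}{z^{\alpha}}\dd z
=\frac2{\pi\alpha}\,\Gamma(1-\alpha)\cos(\pi\alpha/2).
\]
The product of these two numbers is $\sin(\pi\alpha)/(\pi\alpha C_\alpha)$, as
required.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

In the critical regime, the MSD is $2t/(\beta L(t))$ up to a relative error
$O(1/L(t))$, and the logarithm enters only through the growth of $L$. The proof uses
the boundedness of $tK(t)$ at infinity, but not its convergence.

This bears on the question, raised in \cite[Section 7]{DN}, of whether (II) is
necessary for the $t/\log t$ law. Among kernels satisfying (I) and (II$'$),
\eqref{eq:main} shows that the law holds if and only if $L(t)/\log t$ has a positive
finite limit. This is strictly weaker than (II). For example, let
\[
K(t)=\frac{2+\sin\log(1+|t|)}{1+|t|}.
\]
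On $(0,\infty)$ we have $K'<0<K''$, so
$\Kcos(\omega)=\omega^{-2}\int_0^\infty K''(s)(1-\cos\omega s)\dd s>0$. Hence (I) and
(II$'$) hold. Since $L(t)=2\log t+O(1)$, Theorem~\ref{thm:main}(b) applies, although
$tK(t)$ has no limit. By \eqref{eq:log}, this kernel also satisfies
$\Kcos(\omega)/|\log\omega|\to2$ as $\omega\to0^+$. So the Tauberian statement
\cite[Proposition 3.3]{DN}, which is not used in the MSD theorems there, needs an
additional hypothesis. We have not addressed necessary conditions for kernels outside
the class (I), (II$'$).

\end{document}
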